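# Collusion-Resistant Secure Key Leasing from One-Way Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

In secure key leasing (SKL), a key is lent out as a quantum state, and a borrower who produces a valid deletion certificate loses the use of it. Kitagawa, Nishimaki and Pappu obtained bounded collusion-resistant SKL for pseudorandom functions (PRFs) from LWE, and unbounded collusion-resistant SKL for signatures from SIS. We show that neither result needs lattices. We obtain:

- SKL for PRFs against any prescribed polynomial number $q$ of colluders, from one-way functions (OWFs), with keys of length linear in $q$.
- Unbounded collusion-resistant SKL for signatures with static keys, from OWFs.
- Unbounded collusion-resistant SKL for public-key encryption from LWE, and for PRFs from collusion-resistant constrained PRFs.
- A random-oracle attack showing that a collusion bound is necessary for a class of PRF schemes that contains our OWF-based one.

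All our schemes have classical certificates. The constructions rest on an exact identity between deletion and noise stability, which removes the need to trace pirate programs.

## 1 Introduction

**Secure key leasing.** SKL [AKNYY23, APV23] lets a lessor grant the ability to decrypt, sign or evaluate a PRF, and later withdraw it without changing the underlying key. For a single leased key, Kitagawa, Morimae and Yamakawa [KMY25] constructed SKL for public-key encryption (PKE-SKL) from any PKE, for PRFs (PRF-SKL) from OWFs, and for signatures (DS-SKL) from SIS.

**Collusions.** A coalition can measure its keys jointly. Any information that it can compute almost deterministically is obtained without disturbing the keys, so single-key security does not carry over. Kitagawa, Nishimaki and Pappu [KNP25b] addressed this with a compiler from multi-level traitor tracing to SKL. It gave the first $q$-bounded PRF-SKL, under LWE with sub-exponential modulus. They also upgraded single-key DS-SKL to unbounded collusions, and showed how to tolerate verification queries.

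**The cost of tracing.** Their PRF scheme combines a lattice-based traceable PRF [KN22] with a fingerprinting code, following [MW22]. Binary fingerprinting codes for $c$ colluders have length $\Omega(c^2)$ [Tar03]. The scheme uses a fully collusion-resistant code for $128q^2$ identities, so its keys have length $\Omega(q^4)$. Tuning the code to $2q$ colluders would still leave $\Omega(q^2)$. We therefore ask:

> *Does collusion-resistant leasing of PRFs and signatures need more than one-way functions? Must it pay the cost of tracing?*

For bounded PRF-SKL and unbounded DS-SKL, the answer to both questions is no.

### 1.1 Our Contributions

We use the security definitions of [KNP25b]. All assumptions are post-quantum, with polynomial hardness.

1. *A compiler without tracing* (Theorem 7.1). SKL follows once the working pirate programs of two independent coalitions are almost orthogonal. The proof extracts no identity and does not rewind the pirate.

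2. *PRFs from OWFs* (Theorem 8.6). For every polynomial $q$, OWFs imply $q$-bounded PRF-SKL. Keys have $\widetilde O(q\lambda)$ qubits, plus a MAC token if verification queries are allowed. Input and output lengths do not depend on $q$. The assumption is minimal, since PRFs imply OWFs.

3. *Signatures from OWFs* (Theorem 9.2). OWFs imply unbounded DS-SKL with static keys. To our knowledge this was open even for one leased key.

4. *Unbounded collusions from constrained keys* (Theorem 10.1). Attribute-based encryption (ABE), and hence LWE, gives unbounded PKE-SKL with classical certificates. Collusion-resistant constrained PRFs give unbounded PRF-SKL.

5. *A barrier* (Theorem 11.2). Relative to a random oracle, the collusion bound in (2) cannot be removed by a scheme whose keys are superpositions of errorless classical keys.

| SKL with classical certificates | Earlier work | This work |
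|---|---|---|
| PRF, $q$-bounded | LWE, key length $\Omega(q^4)$ [KNP25b] | OWFs, linear in $q$ |
| Signatures, static, unbounded | SIS [KMY25, KNP25b] | OWFs |
| PKE, unbounded | Multi-input ABE [KNP25a] or functional encryption [ÇGKNY25] | ABE, hence LWE |

We do not settle whether unbounded PRF-SKL follows from LWE. We also do not claim the additional guarantee of [KMY25] that verification keys may be revealed after deletion.

### 1.2 Related Work

**Secure key leasing.** Unbounded PKE-SKL from LWE was obtained in [KNP25a] with quantum revocation. The compiler of [KNP25b] would give unbounded security from multi-level tracing with exponentially many identities, but no such tracing scheme is constructed there. Unbounded PRF-SKL was known through obfuscation-based copy protection [ÇG24].

We take three things from [KNP25b]: the format of our leased keys (see also [BKMPW23, MPY24]), the per-lease certification in Section 9.2, and the treatment of verification queries. Splitting the input into blocks, each with an exceptional value, appears in [KMY25].

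**Fingerprinting and gentle measurement.** We use hidden column biases as in Tardos codes [Tar03], with a discrete distribution resembling his arcsine law. The role of constant columns goes back to [BS95]. Our analysis bounds a spectral gap and has no accusation step. The view of gentle extraction as a stability property is informed by [AR19]. Section 11 combines heavy-query learning [BM09] with the randomized thresholds of [ILPS22].

**Punctured and constrained keys.** The gap between full and punctured PRF keys was used in [BBF16] to study statistical obfuscation. Combining ABE with a hidden condition that disables keys appears in [GKW18, KNP25a].

Cheng and Goyal [CG26] construct collusion-resistant constrained PRFs for a compute-and-compare class from LWE. Section 10 needs negated compute-and-compare predicates, with a different function in each key. We have not established that their scheme supports these.

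## 2 Technical Overview

### 2.1 Deletion as Noise

A leased key consists of $\kappa$ states $(|y^0\rangle\pm|y^1\rangle)/\sqrt2$, one for each *level*. Here $y^0,y^1$ are independent classical keys of that level.

We show that accepting the certificates replaces the adversary's output vector by its average over the two branches of every state. This damps every component that depends on many of the classical keys. What survives is essentially independent of all the keys at some level. It therefore suffices to show that resampling one entire level yields a working pirate almost orthogonal to the original. We call this *separation*.

### 2.2 Full Keys versus Punctured Keys

Split the input into $\kappa$ blocks, each with its own puncturable key. Suppose one coalition has the full keys, and another has them punctured at random points $z_1,\dots,z_\kappa$.

The first pirate is independent of $z$. The second fails whenever some input block equals $z_t$. Inclusion–exclusion over $m$ blocks shows that their working parts have overlap at most $2^{-m}$, plus $(3/2)^m$ times a negligible term. This holds even for pirates with a small inverse-polynomial advantage.

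### 2.3 Hidden Biases

Real coalitions have identically distributed keys. We therefore use $\ell$ columns per level. In column $j$, each user receives punctured keys with a secret probability $p_j$, and full keys otherwise.

Consider the working part of the pirate, averaged over the keys, as a function of $(p_1,\dots,p_\ell)$. Moving any $p_j$ from $0$ to $1$ makes it almost orthogonal, so its total influence is $\Omega(\ell)$ times its squared norm. But the coalition sees only $q$ samples per column. This damps the weight at degree $d$ by $e^{-\Omega(d/q)}$. For $\ell=q\kappa$, both facts can hold only if the function is negligible.

## 3 Preliminaries

### 3.1 Notation

The security parameter is $\lambda$. Fix an efficiently computable $\kappa\le\lambda$ with $\kappa=\omega(\log\lambda)$. QPT adversaries are polynomial-size quantum circuits, possibly with an advice state. Since they are non-uniform, a reduction may hardwire a worst-case index.

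OWFs imply pseudorandom generators (PRGs), PRFs, and perfectly correct, existentially unforgeable signatures for messages of any length [HILL99, GGM86, Rom90, Son14]. We need their security only under classical queries.

### 3.2 Quantum Information

**Lemma 3.1 (Gentle measurement [Win99]).** *If an outcome of a projective measurement has probability at least $1-\delta$, conditioning on it moves the state by at most $2\sqrt\delta$ in trace distance.*

We also use the *Hadamard test*. Suppose we have a circuit for a unitary $U$, and unitary circuits preparing $\psi$ and $\phi$ from a common state. The test efficiently samples a $\pm1$ variable with mean $\mathrm{Re}\langle\psi|U|\phi\rangle$. Given one copy of a state $\rho$, it samples one with mean $\mathrm{Re}\,\mathrm{Tr}(U\rho)$.

### 3.3 The Efron–Stein Decomposition

Let $H$ be a Hilbert-space-valued function of $n$ independent variables. Write $\|H\|_2^2=\mathbb E\|H\|^2$, and let $E_s$ average over variable $s$. The $E_s$ are commuting orthogonal projectors. Hence the functions

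$$H_S=\prod_{s\in S}(I-E_s)\prod_{s\notin S}E_s\,H,\qquad S\subseteq[n],$$

are orthogonal and sum to $H$ (see [O'D14]). With $E_J=\prod_{s\in J}E_s$, we have

$$\langle H,E_JH\rangle=\|E_JH\|_2^2=\sum_{S\cap J=\emptyset}\|H_S\|_2^2,\qquad \sum_s\|(I-E_s)H\|_2^2=\sum_S|S|\,\|H_S\|_2^2. \tag{1}$$

## 4 Collusion-Resistant SKL

We recall the definitions of [KNP25b].

**Definition 4.1 (SKL).** An SKL scheme consists of the following algorithms.

- $\mathsf{Setup}(1^\lambda,q)$ outputs a master key $\mathsf{msk}$, a function $f$ and public information. In the unbounded case $q=\bot$.
- $\mathcal{KG}(\mathsf{msk})$ outputs a quantum key $sk$ and a verification key $\mathsf{vk}$.
- $\mathcal{E}val(sk,x)$ outputs a classical value.
- $\mathcal{D}el(sk)$ outputs a classical certificate $\mathsf{cert}$.
- $\mathsf{Vrfy}(\mathsf{vk},\mathsf{cert})$ accepts or rejects.

Honest certificates must be accepted with overwhelming probability. On a random PRF input, message or ciphertext, evaluation must be correct with overwhelming probability and must change the key negligibly in trace distance. The last requirement says that keys are *static*.

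A *pirate program* is a register $\mathsf R$ holding a circuit description and a quantum state, ancillas included. Each application has a challenge and a threshold $\theta$.

- **PRFs** ($\theta=1/2$). The program receives $(X,y_b)$ and must output the bit $b$. Here $b,X,y_1$ are uniform and $y_0=f(X)$.
- **Signatures** ($\theta=0$). The program must sign a uniform message.
- **PKE** ($\theta=1/2$). The program must decrypt an encryption of a uniform bit.

Each choice of challenge coins defines a projector on $\mathsf R$ for success. Let $W$ be the average of these projectors.

The *$\epsilon$-good test* measures $W$ approximately using Zhandry's procedure [Zha20], with accuracy $0.1\epsilon$ and error $2^{-\lambda}$. It accepts if the estimate is at least $\theta+0.9\epsilon$. The guarantee of that procedure gives

$$\mathrm{Tr}\big(\mathbf 1[W\ge\theta+\epsilon]\rho\big)-2^{-\lambda}\ \le\ \Pr[\text{accept }\rho]\ \le\ \mathrm{Tr}\big(\mathbf 1[W\ge\theta+0.8\epsilon]\rho\big)+2^{-\lambda}. \tag{2}$$

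**Definition 4.2 (Key leasing attacks).** In the *standard-KLA* game, the adversary receives the public information and $q$ independently generated leased keys. It outputs $q$ certificates and a program. It wins if all certificates are accepted and the program passes the $\epsilon$-good test. Security means that every QPT adversary wins with negligible probability, for every inverse polynomial $\epsilon$.

In the *$q$-bounded* game, $q$ is given to $\mathsf{Setup}$. In the *unbounded* game, the adversary chooses it. In the *VO-KLA* game, the adversary may query the verifiers classically, and needs one accepted query for each key.

**Theorem 4.3 ([KNP25b, Section 9], using [BSS21]).** *Assume OWFs. A standard-KLA secure scheme with classical certificates, bounded or unbounded, becomes VO-KLA secure in the same setting when each key is given a MAC token with which to sign its certificate.*

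It thus suffices to prove standard-KLA security. We may also fix $q$ to a polynomial, since an adversary can delete surplus keys honestly.

**Definition 4.4 (Score).** A *score* is an operator $A$ on $\mathsf R$, determined by $\mathsf{msk}$, such that $(W-\theta I)^2\preceq A\preceq I$.

Let $\sigma$ be the subnormalized state of $\mathsf R$ on the event that all certificates are accepted. For any score, (2) gives

$$\Pr[\text{win}]\le\frac{\mathbb E\,\mathrm{Tr}(A\sigma)}{0.64\,\epsilon^2}+2^{-\lambda}. \tag{3}$$

## 5 Separated Key Families

**Definition 5.1 (Key family).** A key family consists of three efficient classical algorithms.

- $\mathsf{Setup}$ outputs $(\mathsf{msk},f,\mathsf{aux})$, where $\mathsf{aux}$ includes any public information.
- $\mathsf{KG}(\mathsf{msk},i)$ samples a fixed-length key for level $i\in[\kappa]$. The key begins with an independent uniform $\lambda$-bit nonce.
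- $\mathsf{Eval}(\mathsf{aux},y_1,\dots,y_\kappa,x)$ is deterministic.

We require a target output, fixed by $\mathsf{msk}$ and the sampling of $x$, with the following property. With overwhelming probability over the setup, the input and independent $y_i\leftarrow\mathsf{KG}(\mathsf{msk},i)$, the target is correct and $\mathsf{Eval}$ returns it.

Let $Y=(Y_1,\dots,Y_\kappa)$, where $Y_i$ consists of $q$ independent keys of level $i$. Let $Y^{(i)}$ be $Y$ with $Y_i$ resampled.

A *state generator* $G$ efficiently maps $(\mathsf{aux},Y)$ to a unitary circuit, which is applied to a fixed advice state. We write $G(Y)$ for the resulting unit vector, including its phase. It lies in $\mathsf R$ tensored with a work register.

**Definition 5.2 (Separation).** A key family is *$q$-separated* for a score $A$ if, for every state generator $G$, the quantity

$$\mathrm{sep}_i(G):=\mathbb E\,\langle G(Y)|A|G(Y^{(i)})\rangle=\mathbb E\,\big\|\mathbb E_{Y_i}A^{1/2}G(Y)\big\|^2$$

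is negligible, uniformly in $i\in[\kappa]$. The inner expectation keeps the setup and the other levels fixed.

## 6 Two-Superposition States and Noise Stability

Fix $n$ pairs of distinct strings $(y_s^0,y_s^1)$. For $\beta\in\{0,1\}^n$, write $y^\beta=(y_1^{\beta_1},\dots,y_n^{\beta_n})$. For uniform $b\in\{0,1\}^n$, an adversary receives

$$\bigotimes_{s=1}^n\frac{|y_s^0\rangle+(-1)^{b_s}|y_s^1\rangle}{\sqrt2}.$$

It outputs $c=(c_1,\dots,c_n)$ and a register $\mathsf R$. We accept if $c_s\cdot(y_s^0\oplus y_s^1)=b_s$ for all $s$. Let $\sigma$ be the subnormalized state of $\mathsf R$ on acceptance.

Purify the adversary to an isometry $|y\rangle\mapsto\sum_c|c\rangle\otimes V_c|y\rangle$. For $0\preceq A\preceq I$ on $\mathsf R$, define

$$G(y)=\sum_c(-1)^{c\cdot y}|c\rangle\otimes V_c|y\rangle,\qquad H(y)=A^{1/2}G(y). \tag{4}$$

**Theorem 6.1.** *We have $\mathbb E_b\mathrm{Tr}(A\sigma)=\|\mathbb E_\beta H(y^\beta)\|^2$. Moreover, if the $2n$ strings are drawn independently, with $y_s^0$ and $y_s^1$ identically distributed, then*

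$$\mathbb E\,\|\mathbb E_\beta H(y^\beta)\|^2=\sum_{S\subseteq[n]}2^{-|S|}\|H_S\|_2^2 .$$

*Proof.* Each $c$ is accepted for exactly one phase vector $b(c)$. Therefore

$$\mathbb E_b\mathrm{Tr}(A\sigma)=2^{-n}\sum_c\Big\|2^{-n/2}\sum_\beta(-1)^{b(c)\cdot\beta}A^{1/2}V_c|y^\beta\rangle\Big\|^2 .$$

Modulo 2, we have $b(c)\cdot\beta=c\cdot y^{0^n}+c\cdot y^\beta$. The first summand contributes a sign independent of $\beta$. This proves the first identity.

For the second, expand the left side as $\mathbb E\langle H(y^\beta),H(y^{\beta'})\rangle$. The set $J$ on which $\beta$ and $\beta'$ differ is uniform. Given $J$, the string $y^{\beta'}$ is $y^\beta$ with the coordinates in $J$ resampled. The expression thus equals $\mathbb E_J\langle H,E_JH\rangle$. Now apply (1), noting that $\Pr[S\cap J=\emptyset]=2^{-|S|}$. ∎

## 7 SKL from Separated Key Families

Given a key family, we keep its $\mathsf{Setup}$ and define the other algorithms as follows.

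- $\mathcal{KG}$: For each level $i$, sample $y_i^0,y_i^1\leftarrow\mathsf{KG}(\mathsf{msk},i)$, conditioned on distinct nonces, and a uniform bit $b_i$. The leased key is $\mathsf{aux}$ together with the states $(|y_i^0\rangle+(-1)^{b_i}|y_i^1\rangle)/\sqrt2$. Set $\mathsf{vk}=(y_i^0\oplus y_i^1,b_i)_i$.
- $\mathcal{E}val$: Run $\mathsf{Eval}$ coherently, measure its output, and uncompute.
- $\mathcal{D}el$: Measure the states in the Hadamard basis to obtain $(c_i)_i$.
- $\mathsf{Vrfy}$: Accept if $c_i\cdot(y_i^0\oplus y_i^1)=b_i$ for every $i$.

**Evaluation correctness.** A computational-basis measurement of the key would yield independent level keys. So evaluation returns the target with overwhelming probability, and Lemma 3.1 shows that the key is static.

**Verification correctness.** Hadamard outcomes always satisfy the verified equations.

**Theorem 7.1.** *If the family is $q$-separated for a score $A$, then $\mathbb E\,\mathrm{Tr}(A\sigma)$ is negligible for every QPT adversary with $q$ keys. In particular, the scheme is standard-KLA secure against $q$ keys.*

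*Proof.* Give the adversary all of $\mathsf{aux}$, and assume without loss of generality that its certificates have the right length. The map $G$ in (4) is a state generator: write $(\mathsf{aux},Y)$, run the purified adversary, and apply Pauli $Z$ gates to the certificate register according to $Y$.

Fix the setup and apply Theorem 6.1 with $n=q\kappa$. Dropping the conditioning on nonces changes $\mathbb E\|\mathbb E_\beta H(y^\beta)\|^2$ by at most $q\kappa2^{-\lambda}$. Every set $S$ either has size at least $\kappa$ or misses some level entirely. Using (1) and averaging over the setup,

$$\mathbb E\,\mathrm{Tr}(A\sigma)\le q\kappa2^{-\lambda}+2^{-\kappa}+\sum_{i=1}^\kappa\mathrm{sep}_i(G).$$

This is negligible, and (3) gives security. ∎

## 8 Collusion-Resistant PRF-SKL from OWFs

### 8.1 Building Blocks

Let $x,z$ be independent and uniform in $\Sigma^\kappa$, where $\Sigma$ is a finite alphabet. For $S\subseteq[\kappa]$, let $x^S$ agree with $z$ on $S$ and with $x$ elsewhere.

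**Lemma 8.1 (Puncturing).** *Let $0\preceq P_x\preceq I$ and $A=\mathbb E_xP_x$. Let $\psi$ and $\phi(z)$ be unit vectors, where $\psi$ and the family $(P_x)$ do not depend on $z$. All of these may depend on further randomness independent of $(x,z)$. Put*

$$\delta=\max_{S\ne\emptyset}\mathbb E\,\langle\phi(z)|P_{x^S}|\phi(z)\rangle .$$

*Then for every integer $0\le m\le\kappa$,*

$$|\mathbb E\,\langle\psi|A|\phi(z)\rangle|\le2^{-m}+(3/2)^m\sqrt\delta .$$

*In particular, the left side is negligible whenever $\delta$ is.*

*Proof.* Define

$$g(z)=\mathbb E_xP_{x^{[m]}}\psi,\qquad u(z)=\sum_{S\subseteq[m]}(-1/2)^{|S|}\,\mathbb E_xP_{x^S}\psi .$$

With $E_t$ averaging over $z_t$, we have $u=\prod_{t\le m}(E_t-I/2)\,g$. Each factor is half of a reflection, so $\|u\|_2\le2^{-m}$. Hence $|\mathbb E\langle u(z),\phi(z)\rangle|\le2^{-m}$.

In this inner product, the term $S=\emptyset$ is $\mathbb E\langle\psi|A|\phi(z)\rangle$. For $S\neq\emptyset$, Cauchy–Schwarz and $P_x^2\preceq P_x$ give

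$$|\mathbb E\langle\psi|P_{x^S}|\phi(z)\rangle|\le\big(\mathbb E\|P_{x^S}\phi(z)\|^2\big)^{1/2}\le\sqrt\delta .$$

The absolute values of the coefficients sum to $(3/2)^m$, which proves the bound.

Finally, take the largest $m\le\kappa$ with $3^m\sqrt\delta\le1$. The bound is then at most $2^{1-m}$. If $\delta$ is negligible, then $m=\omega(\log\lambda)$. ∎

Next we define the biases. Put $L=\lceil4\sqrt q\rceil$ and

$$p_a=\frac{a^2}{a^2+(L-a)^2},\qquad a=0,\dots,L.$$

Let $\pi$ give mass $1/4$ to each of $0$ and $L$, and spread the remaining mass uniformly over the other values. Let $\mu_a$ be the law of $q$ independent bits with mean $p_a$. For a Hilbert-space-valued $h$ on $\{0,1\}^q$, set $(Mh)(a)=\mathbb E_{w\sim\mu_a}h(w)$. Means and norms refer to $a\sim\pi$ followed by $w\sim\mu_a$.

**Lemma 8.2 (Spectral gap).** *If $\mathbb Eh=0$, then $\|Mh\|_2^2\le(1-\gamma)\|h\|_2^2$, where $\gamma=1/(401q)$.*

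*Proof.* Let $v_a=(\sqrt{1-p_a},\sqrt{p_a})$. This is the normalization of $(L-a,a)$, whose squared length is at least $L^2/2$. Hence $|\det(v_a,v_{a+1})|\le2/L$, and

$$\langle v_a^{\otimes q},v_{a+1}^{\otimes q}\rangle^2\ge1-4q/L^2\ge3/4 .$$

These two states have trace distance at most $1/2$, and measuring them gives $\mu_a$ and $\mu_{a+1}$. Thus $\sum_w\min(\mu_a(w),\mu_{a+1}(w))\ge1/2$.

Write $g=Mh$ and $\nu_a=\mathbb E_{\mu_a}\|h-g(a)\|^2$. For every $w$,

$$\|g(a)-g(a+1)\|^2\le2\|h(w)-g(a)\|^2+2\|h(w)-g(a+1)\|^2 .$$

Summing against $\min(\mu_a,\mu_{a+1})$ gives $\|g(a)-g(a+1)\|^2\le4(\nu_a+\nu_{a+1})$. Since $\mathbb Eg=0$ and $\pi(a)\ge1/(2L)$, Cauchy–Schwarz along the path $0,\dots,L$ yields

$$\|g\|_2^2\le\max_a\|g(a)-g(0)\|^2\le8L\sum_a\nu_a\le16L^2\,\mathbb E_a\nu_a=16L^2\big(\|h\|_2^2-\|g\|_2^2\big).$$

The lemma follows from $16L^2\le400q$. ∎

**Definition 8.3 (Puncturable scheme).** $\mathsf{Gen}(1^\lambda)$ outputs $(K,\mathsf{pub})$. From $K$ and $z\in\{0,1\}^\kappa$, one can efficiently compute a key $K\{z\}$. A deterministic algorithm $\mathsf{Ev}$ satisfies $\mathsf{Ev}(K\{z\},\alpha)=\mathsf{Ev}(K,\alpha)$ for $\alpha\ne z$, and $\mathsf{Ev}(K\{z\},z)=\bot$.

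### 8.2 A Separated Family from Puncturable Keys

Set $\ell=q\kappa$. An index $\iota=(i,j,t)\in[\kappa]\times[\ell]\times[\kappa]$ specifies a level, a column and an input block. Inputs are $x=(x_1,\dots,x_\kappa)$ with $x_t\in\{0,1\}^\kappa$.

- $\mathsf{Setup}$: For each $\iota$, sample $(K_\iota,\mathsf{pub}_\iota)\leftarrow\mathsf{Gen}$ and a uniform $z_\iota\in\{0,1\}^\kappa$. For each $(i,j)$, sample $a_{ij}\leftarrow\pi$. The string $\mathsf{aux}$ contains all $\mathsf{pub}_\iota$, and possibly an independent key $K_0$.
- $\mathsf{KG}(\mathsf{msk},i)$: Sample a nonce. For each $j$, sample a bit $w_j$ with mean $p_{a_{ij}}$. Include $(K_{ijt})_t$ if $w_j=0$, and $(K_{ijt}\{z_{ijt}\})_t$ if $w_j=1$. Pad to a fixed length.
- $\mathsf{Eval}$: Compute $U(x)=(\mathsf{Ev}(K_{ijt},x_t))_{i,j,t}$ from the given keys, returning $\bot$ if any entry fails. The application specifies the final output as a function of $U(x)$, the input and $\mathsf{aux}$.

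**Evaluation correctness.** For each fixed $x$, evaluation fails with probability at most $\kappa^2\ell\,2^{-\kappa}$ over the setup.

**Definition 8.4 (Locally hard score).** Let $A=\mathbb E_xP_x$, where the operators $0\preceq P_x\preceq I$ are determined by $\mathsf{aux}$ and $(K_\iota)_\iota$. We call $A$ *locally hard* if the following holds for every $\iota=(i,j,t)$. Any QPT algorithm given a uniform $x$, the string $\mathsf{aux}$, the key $K_\iota\{x_t\}$ and all $K_{\iota'}$ with $\iota'\neq\iota$ outputs a state $\rho$ for which $\mathbb E\,\mathrm{Tr}(P_x\rho)$ is negligible.

**Theorem 8.5.** *The family above is $q$-separated for every locally hard score.*

*Proof.* Fix $G$ and a level $i$. Let $a=(a_{ij})_j$, and let $w\in(\{0,1\}^q)^\ell$ collect the bits used in the $q$ keys of $Y_i$. Let $\omega$ consist of the setup apart from $a$, together with the keys of the other levels. Define

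$$H(\omega,w)=\mathbb E_{\text{nonces of }Y_i}\,A^{1/2}G(Y),\qquad N(\omega,a)=\mathbb E_{w\mid a}H(\omega,w).$$

Neither $A$ nor $G$ sees $a$, so $H$ is well defined and $N=M^{\otimes\ell}H$. Both functions have pointwise norm at most $1$, and $\mathrm{sep}_i(G)=\|N\|_2^2$.

Decompose $H$ and $N$ over the $\ell$ independent columns, with norms also averaging over $\omega$. We bound $\mathcal I=\sum_j\|(I-E_j)N\|_2^2$ from both sides.

*Upper bound.* The operator $M$ is a contraction that preserves constants and means. So $N_S=M^{\otimes\ell}H_S$. Applying Lemma 8.2 to each column in $S$ gives $\|N_S\|_2^2\le(1-\gamma)^{|S|}\|H_S\|_2^2$. Splitting the last sum in (1) at $|S|=\ell/32$,

$$\mathcal I\le\frac{\ell}{32}\|N\|_2^2+\ell e^{-\gamma\ell/32}. \tag{5}$$

*Lower bound.* Let $N_j^0$ and $N_j^L$ denote $N$ with $a_{ij}$ set to $0$ and $L$ respectively. Put $\chi_j=\mathbb E\langle N_j^0,N_j^L\rangle$ and $\chi=\max_j|\chi_j|$.

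A variance is half the expected squared distance between two independent samples. Two samples of $\pi$ are $0$ and $L$, in some order, with probability $1/8$. Hence

$$\|(I-E_j)N\|_2^2\ge\frac1{16}\mathbb E\|N_j^0-N_j^L\|^2\ge\frac14\,\mathbb E\big[\mathbf 1[a_{ij}\in\{0,L\}]\,\|N\|^2\big]-\frac\chi8 .$$

By Hoeffding's inequality, at least $\ell/4$ columns have $a_{ij}\in\{0,L\}$, except with probability $e^{-\ell/8}$. Summing over $j$,

$$\mathcal I\ge\frac{\ell}{16}\big(\|N\|_2^2-e^{-\ell/8}\big)-\frac{\ell\chi}8. \tag{6}$$

Together, (5) and (6) give

$$\|N\|_2^2\le32e^{-\gamma\ell/32}+2e^{-\ell/8}+4\chi .$$

Since $\gamma\ell=\kappa/401$, it remains to show that $\chi$ is negligible.

*Cross terms.* Expanding the averages gives $\chi_j=\mathbb E\langle G(Y)|A|G(Y')\rangle$. In column $(i,j)$, the tuple $Y$ contains only full keys, because $p_0=0$. The tuple $Y'$ contains only punctured keys there, because $p_L=1$.

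Let $z=(z_{ijt})_t$. The vector $\psi=G(Y)$ and the operators $P_x$ do not depend on $z$. So Lemma 8.1 applies with $\phi(z)=G(Y')$.

To bound its parameter $\delta$, fix $S\neq\emptyset$ and $t\in S$. Consider the following algorithm for Definition 8.4 with $\iota=(i,j,t)$. On input $x$, it sets $z_{t'}=x_{t'}$ for $t'\in S$ and samples all remaining randomness of $Y'$. It assembles $Y'$, which uses $K_\iota$ only through $K_\iota\{x_t\}$. It outputs register $\mathsf R$ of $G(Y')$.

Its pair $(x,z)$ is distributed as $(x^S,z)$ in Lemma 8.1. Local hardness therefore makes $\delta$ negligible, and so $\chi$ is negligible. ∎

### 8.3 Bounded Collusion-Resistant PRF-SKL

Let $\mathbb F=\mathrm{GF}(2^\lambda)$. We use the GGM puncturable PRF [BW13, KPTZ13, BGI14] with outputs in $\mathbb F^2$. Its punctured keys have $O(\kappa\lambda)$ bits, and $\mathsf{Ev}(K,z)$ is pseudorandom given $K\{z\}$.

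Let $K_0$ be a key of an ordinary PRF $F_0$ with outputs in $\mathbb F$. It is included in every leased key through $\mathsf{aux}$, but is not published. For $r\in\mathbb F$, define

$$(u_0,u_1)=\sum_{\iota=(i,j,t)}\mathsf{Ev}(K_\iota,x_t),\qquad f(x,r)=F_0(K_0,(x,r))+u_0+ru_1. \tag{7}$$

**Pseudorandomness.** Against an adversary without leased keys, the term $F_0$ makes $f$ a PRF.

**Theorem 8.6.** *Assume OWFs. For every polynomial $q$, there is a $q$-bounded standard-KLA secure PRF-SKL scheme with classical certificates. Its inputs have $\kappa^2+\lambda$ bits, its outputs have $\lambda$ bits, and its keys have $O(q\kappa^4\lambda)$ qubits. With the tokens of Theorem 4.3, it is $q$-bounded VO-KLA secure.*

Taking $\kappa=\lceil\log^2\lambda\rceil$ gives the size stated in the introduction.

*Proof.* A leased key has $\kappa$ levels, each holding $\ell\kappa$ GGM keys, which gives the size. By Theorems 7.1 and 8.5, it suffices to find a locally hard score.

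Let $Z(x,r,y)$ be the $\pm1$ observable on $\mathsf R$ for the program's output bit on input $((x,r),y)$. With $y_0=f(x,r)$ and uniform $b,r,y_1$, put

$$D_x=\mathbb E_{b,r,y_1}(-1)^bZ(x,r,y_b),\qquad P_x=D_x^2,\qquad A=\mathbb E_xP_x. \tag{8}$$

Then $W-I/2=\frac12\mathbb E_xD_x$. Also $(\mathbb E_xD_x)^2\preceq A\preceq I$, so $A$ is a score.

Let $\rho$ be produced as in Definition 8.4. Sample $(b,r,y_1)$ and $(b',r',y_1')$ independently, and run the Hadamard test on $\rho$ for the unitary

$$(-1)^{b+b'}Z(x,r,y_b)\,Z(x,r',y'_{b'}).$$

The mean is $\mathrm{Tr}(D_x^2\rho)$. The whole experiment is efficient given $K_\iota\{x_t\}$, the value $\mathsf{Ev}(K_\iota,x_t)$ and the other keys. So its mean changes negligibly if that value is replaced by a uniform one.

After the replacement, $(u_0,u_1)$ is uniform and independent of $\rho$. If $r\neq r'$, then $u_0+ru_1$ and $u_0+r'u_1$ are independent and uniform. In that case $(y_b,y'_{b'})$ is uniform for every $b,b'$, and the signs cancel. The mean is therefore at most $\Pr[r=r']=2^{-\lambda}$. ∎

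## 9 Unbounded Collusion-Resistant Signatures from OWFs

### 9.1 Preparation

Set $\kappa=\lambda$. We use Goldreich's signature tree [Gol86], with GGM seeds, as a puncturable scheme.

Each node $v$ of a binary tree of depth $\kappa$ has a seed $s_v$, which a PRG expands to $(s_{v0},s_{v1},r_v)$. The string $r_v$ supplies coins for an ordinary signature key pair $(\mathsf{sk}_v,\mathsf{pk}_v)$ and for one signature. The *link* of $v$ is a message $m_v$ with its signature under $\mathsf{sk}_v$. Here $m_v=\mathsf{pk}_{v0}\|\mathsf{pk}_{v1}$ at an internal node, and $m_v=0$ at a leaf.

The key $K$ is the root seed, and $\mathsf{pub}$ is the root public key. The value $\mathsf{Ev}(K,\alpha)$ is the chain of links from the root to the leaf $\alpha$. A chain is verified link by link, with the bits of $\alpha$ selecting the next public key.

The punctured key $K\{z\}$ contains $z$, the links of the proper prefixes of $z$, and the seeds of the siblings along its path. It reproduces every chain except that of $z$.

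**Lemma 9.1.** *Given $\mathsf{pub}$ and $K\{z\}$ for uniform $z$, a QPT adversary finds a valid chain for $z$ with negligible probability.*

*Proof.* By $\kappa+1$ PRG hybrids, we may assume that the coins on the path to $z$ and the sibling seeds are independent and uniform.

In a valid chain for $z$, consider the first internal node whose message differs from the honest one. If there is none, consider the leaf. The link at this node $v$ verifies under the honest $\mathsf{pk}_v$. The adversary received no signature on its message under that key. Guessing $v$ gives a forgery against the ordinary scheme. ∎

Instantiate Sections 7 and 8.2 with this puncturable scheme and $q=1$. Call the result the *base scheme*. Its public key is $\mathsf{aux}$. Its signature on $x$ is $U(x)$, which is valid if every chain verifies.

Let $P_x$ project onto the program producing a valid signature on $x$. Then $A=\mathbb E_xP_x=W$ is a score, and it is locally hard by Lemma 9.1. Theorems 7.1 and 8.5 show that $\mathbb E\,\mathrm{Tr}(W\sigma)$ is negligible. That is, an adversary with one base key both deletes it and then signs a uniform message with negligible probability.

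### 9.2 The Construction

We certify a fresh base scheme for each lease, as in [KNP25b]. Messages lie in $\{0,1\}^{\lambda^2}$.

- $\mathsf{Setup}$: Generate an ordinary master signature key pair. The lessor signs $x$ by signing $0\|x$.
- $\mathcal{KG}$: Run a fresh base setup, obtaining $\mathsf{aux}$, and issue one base key. Generate an ordinary key pair $(\mathsf{sk}',\mathsf{pk}')$ and a master signature $\zeta$ on $1\|\mathsf{aux}\|\mathsf{pk}'$. Attach $(\mathsf{sk}',\mathsf{pk}',\zeta)$ to the base key.
- $\mathcal{E}val$: Output $(\mathsf{aux},\mathsf{pk}',\zeta)$, the base signature on $x$, and a signature on $x$ under $\mathsf{sk}'$.
- Signature verification: Accept a master signature on $0\|x$, or a tuple as above whose three signatures all verify.

Deletion and its verification are those of the base scheme.

**Correctness and unforgeability.** Correctness and static keys are inherited from the base scheme. An outsider who sees only honest signatures cannot sign a new message without forging under the master key or under some $\mathsf{pk}'$.

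**Theorem 9.2.** *OWFs imply DS-SKL with static keys, classical certificates and unbounded VO-KLA security.*

*Proof.* Let $p$ be the probability that all $q$ certificates are accepted and the program then signs a uniform message. By unforgeability of the master key, except with negligible probability a valid output is a tuple whose $\mathsf{aux}$ belongs to one of the $q$ leases.

A reduction embeds its single base key in a uniformly chosen lease and generates everything else itself. It forwards the certificate for that lease, along with a program that runs the pirate and keeps the base signature. It succeeds with probability at least $(p-\mathrm{negl}(\lambda))/q$.

By Section 9.1, $p=\mathbb E\,\mathrm{Tr}(W\sigma)$ is negligible. Apply (3) with $A=W$, and then Theorem 4.3. ∎

## 10 Unbounded Collusions from Constrained Keys

Let $F_1$ be a PRF with $\lambda$-bit keys and inputs, and $2\lambda$-bit outputs. A *tag* $\tau=(r,v)$ defines a predicate on $\alpha\in\{0,1\}^\lambda$ by

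$$C_\tau(\alpha)=1\iff F_1(\alpha,r)\neq v .$$

For a uniform tag, $C_\tau$ is identically $1$ except with probability $2^{-\lambda}$.

We consider two primitives with a master key $K$ that issues keys for these predicates.

- In *key-policy ABE*, a key for $C$ decrypts ciphertexts whose attribute $\alpha$ satisfies $C(\alpha)=1$.
- In a *constrained PRF*, a key for $C$ computes $\mathsf{Ev}(K,\alpha)\in\mathbb F^2$ whenever $C(\alpha)=1$.

We need selective security against unbounded collusions. For $\alpha$ chosen in advance, and given polynomially many keys with $C(\alpha)=0$, encryptions under $\alpha$ must hide the plaintext, or $\mathsf{Ev}(K,\alpha)$ must be pseudorandom.

Such ABE exists for circuits of any prescribed polynomial depth, under LWE with sub-exponential modulus-to-noise ratio [GVW13]. The reduction is straight-line and applies to quantum adversaries.

**Construction.** Take independent instances $K_{it}$ for $(i,t)\in[\kappa]^2$. A key of level $i$ contains a nonce and, for each $t$, a key under $K_{it}$ for a fresh uniform tag. Let $x=(x_1,\dots,x_\kappa)$ with $x_t\in\{0,1\}^\lambda$.

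- For PKE, $\mathsf{aux}$ consists of the ABE public keys. To encrypt $b$, choose a uniform $x$ and a random XOR sharing $(b_{it})$ of $b$. Output $x$ and the encryption of each $b_{it}$ under instance $(i,t)$ with attribute $x_t$.
- For PRFs, use (7) with $(u_0,u_1)=\sum_{i,t}\mathsf{Ev}(K_{it},x_t)$.

Correctness holds because the predicates are identically $1$ with overwhelming probability. Ordinary security follows from that of the ABE or of $F_0$. Nothing in the construction depends on $q$.

**Theorem 10.1.** *ABE for the predicates $C_\tau$ implies unbounded VO-KLA secure PKE-SKL with classical certificates. In particular, this follows from LWE with sub-exponential modulus-to-noise ratio. A constrained PRF for the same predicates implies unbounded VO-KLA secure PRF-SKL with classical certificates.*

*Proof.* For PRFs, use the score (8). For PKE, put $D_x=\mathbb E[(-1)^bZ(\mathsf{ct})\mid x]$, where $\mathsf{ct}$ encrypts a uniform bit $b$. Again $P_x=D_x^2$ defines a score $A=\mathbb E_xP_x$. By Theorems 4.3 and 7.1, it suffices to prove $q$-separation for every polynomial $q$.

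Fix $G$ and $i$. Given the master keys, $A$ is an average of efficiently implementable unitaries. So $\mathrm{sep}_i(G)$ is the mean of an efficient Hadamard test that prepares $G(Y)$ and $G(Y^{(i)})$.

Choose uniform $z_1,\dots,z_\kappa\in\{0,1\}^\lambda$. In the resampled level of $Y^{(i)}$ only, replace each tag $(r,v)$ for block $t$ by $(r,F_1(z_t,r))$. Call the result $Y'(z)$. The test uses $z$ nowhere else, and the values $r$ are distinct with overwhelming probability. By security of $F_1$,

$$\mathrm{sep}_i(G)\le|\mathbb E\langle G(Y)|A|G(Y'(z))\rangle|+\mathrm{negl}(\lambda).$$

Apply Lemma 8.1 with $\psi=G(Y)$ and $\phi(z)=G(Y'(z))$. Fix $S\neq\emptyset$ and $t\in S$. Every key under $K_{it}$ in $Y'(z)$ has a predicate that rejects $x^S_t=z_t$. A reduction can declare this point in advance and request all these keys.

For PRFs, it follows that $\mathsf{Ev}(K_{it},z_t)$ is pseudorandom. The proof of Theorem 8.6 then shows that $\mathbb E\langle\phi|D_{x^S}^2|\phi\rangle$ is negligible.

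For PKE, the Hadamard test for $D_{x^S}^2$ uses two ciphertexts, with plaintexts $b$ and $b'$. Two ABE hybrids replace their $(i,t)$ components by encryptions of $0$. The ciphertexts are then independent of $b$ and $b'$, so the mean is zero.

In both cases $\delta$ is negligible, and hence so is $\mathrm{sep}_i(G)$. ∎

## 11 A Barrier to Unbounded PRF-SKL

**Definition 11.1.** A PRF-SKL scheme relative to a random oracle $\mathcal O$ is an *errorless branch scheme* if there are classical oracle algorithms, each running in polynomial time $T$, such that:

1. $\mathsf{Setup}^{\mathcal O}$ outputs $\mathsf{msk}$, and $f(x)=F^{\mathcal O}(\mathsf{msk},x)$ for a deterministic $F$.
2. A computational-basis measurement of a leased key is distributed as $y\leftarrow\mathsf{Samp}^{\mathcal O}(\mathsf{msk})$.
3. Leased evaluation coherently runs a deterministic $\mathsf{Ev}^{\mathcal O}(y,x)$.
4. For every oracle, all coins and every $x$, we have $\mathsf{Ev}^{\mathcal O}(y,x)\in\{f(x),\bot\}$.

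The scheme of Section 8.3 has this form when its PRG is implemented by $\mathcal O$.

**Theorem 11.2.** *Every correct errorless branch scheme with at least one output bit admits a standard-KLA attack using $q=O(T^{11})$ keys. The attack wins with probability at least $0.9$ for $\epsilon=0.1$ and large $\lambda$. The adversary and its program make polynomially many oracle queries, but are otherwise computationally unbounded.*

*Proof.* Fix $\mathcal O$ and the setup. The adversary samples uniform inputs $x_1,\dots,x_m$, where $m=\Theta(T^3)$ is chosen below.

Let $\mathsf{Rec}(y)$ contain the query–answer pairs of the computations $\mathsf{Ev}(y,x_s)$, and the labelled outputs $(s,\mathsf{Ev}(y,x_s))$ other than $\bot$. Put $p_e=\Pr_y[e\in\mathsf{Rec}(y)]$, so that $\sum_ep_e\le m(T+1)$. Let $\eta=1/(8T)$, choose $\xi$ uniformly in $[\eta/2,\eta]$, and define $\mathsf{Rec}^*=\{e:p_e\ge\xi\}$.

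*Gentle extraction.* Let $\hat p_e$ be the frequency of $e$ among the records of $q\ge1/\eta$ independent keys. Then $\mathbb E(\hat p_e-p_e)^2\le p_e/q$. Thresholding $\hat p_e$ and $p_e$ gives different results only if $\xi$ lies between them. Let $d_e$ be the length of the part of $[\eta/2,\eta]$ between them.

- If $p_e\ge\eta/4$, then $\mathbb Ed_e\le\sqrt{p_e/q}\le2p_e/\sqrt{\eta q}$.
- Otherwise, $d_e\le(|\hat p_e-p_e|-\eta/4)_+\le(\hat p_e-p_e)^2/\eta$, and the same bound follows.

So $\{e:\hat p_e\ge\xi\}$ differs from $\mathsf{Rec}^*$ with probability at most $4m(T+1)/(\eta\sqrt{\eta q})$. This is below $10^{-4}$ for a suitable $q=O(T^{11})$.

The adversary computes this set coherently from its keys, measures it, uncomputes, and deletes honestly. By Lemma 3.1, with probability at least $0.97$ it obtains $\mathsf{Rec}^*$ and all certificates are accepted.

*Learning.* A *hypothesis* is a candidate master key $\mathsf{msk}'$ with a table $\mathsf{tab}$ of at most $9T^2$ oracle values. It predicts $F^{\mathcal O[\mathsf{tab}]}(\mathsf{msk}',x)$, where the table overrides the oracle. There are $2^{O(T^3)}$ hypotheses. Choose $m$ so that, except with probability $0.01$, every hypothesis that is correct on all the $x_s$ is correct on a $0.9$ fraction of the domain. A union bound shows that $m=\Theta(T^3)$ suffices.

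Call a hypothesis *consistent* if, for every $s$, the set $\mathsf{Rec}^*$ contains an output $(s,v_s)$, and $F^{\mathcal O'[\mathsf{tab}]}(\mathsf{msk}',x_s)=v_s$ for every oracle $\mathcal O'$ agreeing with $\mathsf{Rec}^*$. Consistency can be checked without queries. Taking $\mathcal O'=\mathcal O$ shows that a consistent hypothesis is correct on all the $x_s$.

*A consistent hypothesis exists.* By correctness, with overwhelming probability every $s$ satisfies $\Pr_y[\mathsf{Ev}(y,x_s)\neq\bot]\ge1/2$. Then $(s,f(x_s))\in\mathsf{Rec}^*$.

Take the true $\mathsf{msk}$. Let $\mathsf{tab}$ record $\mathcal O$ on the queries of $\mathsf{Setup}$, and on the at most $8T^2$ points that $\mathsf{Samp}$ queries with probability at least $\eta$. Suppose that some $\mathcal O'$ agreeing with $\mathsf{Rec}^*$ makes $F^{\mathcal O'[\mathsf{tab}]}(\mathsf{msk},x_s)\ne f(x_s)$.

Let $B$ be the set of at most $T$ queries of this computation whose answers differ from $\mathcal O$. No point of $B$ appears in $\mathsf{tab}$ or in $\mathsf{Rec}^*$. So a run of $\mathsf{Samp}$ followed by $\mathsf{Ev}(\cdot,x_s)$ meets $B$ with probability at most $2T\eta=1/4$. Some run therefore avoids $B$ and outputs $f(x_s)$.

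Now change $\mathcal O$ on $B$ to agree with $\mathcal O'$. The setup and that run are unaffected, while the value of $F$ at $x_s$ changes. This contradicts condition 4.

*The pirate.* The adversary outputs a classical program that evaluates a consistent hypothesis and answers $0$ exactly when its prediction matches the challenge value. Its success probability is at least $\frac12\cdot0.9+\frac12\cdot\frac12=0.7$. By (2), it passes the $0.1$-good test with overwhelming probability. ∎

## References

- [AKNYY23] S. Agrawal, F. Kitagawa, R. Nishimaki, S. Yamada, T. Yamakawa. Public key encryption with secure key leasing. EUROCRYPT 2023.
- [APV23] P. Ananth, A. Poremba, V. Vaikuntanathan. Revocable cryptography from learning with errors. TCC 2023.
- [AR19] S. Aaronson, G. Rothblum. Gentle measurement of quantum states and differential privacy. STOC 2019.
- [BBF16] Z. Brakerski, C. Brzuska, N. Fleischhacker. On statistically secure obfuscation with approximate correctness. CRYPTO 2016.
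- [BGI14] E. Boyle, S. Goldwasser, I. Ivan. Functional signatures and pseudorandom functions. PKC 2014.
- [BKMPW23] J. Bartusek, D. Khurana, G. Malavolta, A. Poremba, M. Walter. Weakening assumptions for publicly-verifiable deletion. TCC 2023.
- [BM09] B. Barak, M. Mahmoody. Merkle puzzles are optimal. CRYPTO 2009.
- [BS95] D. Boneh, J. Shaw. Collusion-secure fingerprinting for digital data. CRYPTO 1995.
- [BSS21] A. Behera, O. Sattath, U. Shinar. Noise-tolerant quantum tokens for MAC. Preprint, 2021.
- [BW13] D. Boneh, B. Waters. Constrained pseudorandom functions and their applications. ASIACRYPT 2013.
- [CG26] J. Cheng, R. Goyal. Collusion-resistant constrained PRFs for compute-&-compare predicates from LWE. ePrint 2026/1874.
- [ÇG24] A. Çakan, V. Goyal. Unclonable cryptography with unbounded collusions and impossibility of hyperefficient shadow tomography. TCC 2024.
- [ÇGKNY25] A. Çakan, V. Goyal, F. Kitagawa, R. Nishimaki, T. Yamakawa. Multi-copy security in quantum cryptography and more. arXiv:2510.12626.
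- [GGM86] O. Goldreich, S. Goldwasser, S. Micali. How to construct random functions. JACM 1986.
- [GKW18] R. Goyal, V. Koppula, B. Waters. Collusion resistant traitor tracing from learning with errors. STOC 2018.
- [Gol86] O. Goldreich. Two remarks concerning the Goldwasser–Micali–Rivest signature scheme. CRYPTO 1986.
- [GVW13] S. Gorbunov, V. Vaikuntanathan, H. Wee. Attribute-based encryption for circuits. STOC 2013.
- [HILL99] J. Håstad, R. Impagliazzo, L. Levin, M. Luby. A pseudorandom generator from any one-way function. SICOMP 1999.
- [ILPS22] R. Impagliazzo, R. Lei, T. Pitassi, J. Sorrell. Reproducibility in learning. STOC 2022.
- [KMY25] F. Kitagawa, T. Morimae, T. Yamakawa. A simple framework for secure key leasing. EUROCRYPT 2025.
- [KN22] F. Kitagawa, R. Nishimaki. Watermarking PRFs against quantum adversaries. EUROCRYPT 2022.
- [KNP25a] F. Kitagawa, R. Nishimaki, N. Pappu. PKE and ABE with collusion-resistant secure key leasing. CRYPTO 2025.
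- [KNP25b] F. Kitagawa, R. Nishimaki, N. Pappu. Collusion-resistant quantum secure key leasing beyond decryption. arXiv:2510.04754.
- [KPTZ13] A. Kiayias, S. Papadopoulos, N. Triandopoulos, T. Zacharias. Delegatable pseudorandom functions and applications. CCS 2013.
- [MPY24] T. Morimae, A. Poremba, T. Yamakawa. Revocable quantum digital signatures. TQC 2024.
- [MW22] S. Maitra, D. Wu. Traceable PRFs: full collusion resistance and active security. PKC 2022.
- [O'D14] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.
- [Rom90] J. Rompel. One-way functions are necessary and sufficient for secure signatures. STOC 1990.
- [Son14] F. Song. A note on quantum security for post-quantum cryptography. PQCrypto 2014.
- [Tar03] G. Tardos. Optimal probabilistic fingerprint codes. STOC 2003.
- [Win99] A. Winter. Coding theorem and strong converse for quantum channels. IEEE Trans. Inf. Theory 1999.
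- [Zha20] M. Zhandry. Schrödinger's pirate: how to trace a quantum decoder. TCC 2020.
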